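# Magnetic Faraday Instability of Every Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static magnetic field is known to shift the onset of magnetically driven surface waves from the first resonance tongue to the second. We prove, for the linearized Navier–Stokes equations, that in one and the same thin, weakly viscous layer every tongue $n=1,2,3,\dots$ can be made the first to become unstable. Only the static field and the frequency of a sinusoidal modulation have to be adjusted. For weak damping and any finite depth we also determine the selected order, its threshold, and the crossover to long subharmonic waves.

## 1. Introduction

"On the crispations of fluid resting upon a vibrating support": under this title Rayleigh [1] confirmed that Faraday's waves oscillate at half the driving frequency. That response is the first of infinitely many resonance tongues, but the others are normally hidden by its lower threshold. Mahr and Rehberg [2] brought the second tongue to onset in a magnetic fluid, by modulating a normal field held just below the Rosensweig instability. At still lower frequencies they found a further range with doubled period. We ask how far this sequence goes.

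Higher tongues have been met in several settings. For vibrated shallow layers, the viscous Floquet theory [3] predicts a harmonic onset [4], which has been observed [5]. Cerda and Tirapegui [6] computed a succession of higher tongues at low frequency and analysed it with an approximate Mathieu equation and the WKB method; see also [7]. Vibrated magnetic fluids were treated in [8,9], and recent work on magnetic driving uses a damped Mathieu model [10]. Closest to the mechanism here is the work of Nath and Santos [11] on undamped dipolar condensates. They found numerically that a minimum in the dispersion relation favours the lowest resonance that can reach it. The rigorous work [12] concerns stability of the vibrated layer and does not identify the tongue at onset.

To our knowledge it has not been shown that a prescribed tongue of arbitrary order preempts all other modes of a viscous layer. We prove this, keeping the full memory of the viscous flow and admitting all wave numbers and all Floquet multipliers. The results are analytical and concern linear stability.

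## 2. Theoretical Setup

A horizontally unbounded layer of depth $h$ and kinematic viscosity $\nu$ rests on a rigid nonmagnetic plate. Its magnetization is linear and instantaneous, with relative permeability $\mu>1$. Lengths are measured in units of $(\sigma/\rho g)^{1/2}$, times in units of $(\sigma/\rho g^3)^{1/4}$, and fields in units of the Rosensweig threshold of the layer. The normal field is
$$H(t)=H_0+\Delta H\cos\omega t,\qquad 0<H_0<1,\qquad \omega=2\pi f_D=2\pi/T_D .$$

A surface mode of wave number $k>0$ obeys
$$L_k(\partial_t)\zeta+\Omega_k^2\,[1-w(k)H(t)^2]\,\zeta=0,\qquad \Omega_k^2=(k+k^3)\tanh kh. \tag{1}$$
As in [3], $L_k(\partial_t)$ multiplies $e^{st}$ by $L_k(s)$. The coefficients are those of the exact dispersion relation, Eqs. (2.12) and (2.13) of [13]:
$$w(k)\propto\frac{k}{1+k^2}\,\frac{1-\beta e^{-2kh}}{1-\beta^2e^{-2kh}},\qquad \beta=\frac{\mu-1}{\mu+1},\qquad \max w=1, \tag{2}$$
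and $L_k(s)=\nu^2h^{-4}\,\mathcal D(sh^2/\nu,kh)$, where, with $\xi^2=\kappa^2+S$,
$$\mathcal D(S,\kappa)=\frac{\xi(\xi^4+2\kappa^2\xi^2+5\kappa^4)\coth\xi-\kappa(\xi^4+6\kappa^2\xi^2+\kappa^4)\tanh\kappa-\dfrac{4\kappa^2\xi(\xi^2+\kappa^2)}{\cosh\kappa\,\sinh\xi}}{\xi\coth\xi-\kappa\coth\kappa}. \tag{3}$$
Below, $c$ and $C$ are positive constants independent of $k$ and of the small parameters under discussion.

**The magnetic weight.** The function $w$ has a single maximum, at $k=k_c$, and it is nondegenerate. To see this, put $\beta=e^{-a}$ and $y=2kh$. Then
$$\frac{d\ln w}{d\ln k}=\phi-\tanh\ln k,\qquad \phi=y\int_{y+a}^{y+2a}\frac{du}{4\sinh^2(u/2)}\le\frac{ya}{(y+a)(y+2a)}\le\frac13 .$$
The integral decreases with $y$, so $d\phi/d\ln k\le\phi$. At every critical point the second logarithmic derivative is therefore at most $\phi-(1-\phi^2)<0$. We write $\Omega_c=\Omega_{k_c}$.

**The viscous operator.** For $\operatorname{Re}s\ge0$, let $W(z)$ be the vertical velocity profile of the mode $e^{st}$, with $W(0)=1$ and $W(-h)=W'(-h)=0$. Multiplying the Stokes equations by the conjugate velocity and integrating gives
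$$L_k(s)=s^2I+\nu sE, \tag{4}$$
$$I=k\tanh kh\int_{-h}^0\big(|W|^2+k^{-2}|W'|^2\big)dz,\qquad E=k\tanh kh\int_{-h}^0\big(4|W'|^2+k^{-2}|W''+k^2W|^2\big)dz .$$
With absolute constants,
$$I\ge1,\qquad E\ge c_0I/h^2,\qquad |L_k(s)|\le C|s|\,(|s|+\nu h^{-2}+\nu k^2). \tag{5}$$

The first bound follows by minimizing $I$. For the second, scale to $h=1$ and use $\|W\|\le\|W'\|\le\|W''\|$. If $k\ge1/2$, the term $4|W'|^2$ suffices. If $k\le1/2$, use $\|W'\|\le\|W''+k^2W\|+\|W'\|/4$.

For the third, note that in the form $sI+\nu E$ the profile $W$ is orthogonal to all no-slip profiles that vanish at $z=0$. Also $|sI+\nu E|\ge(|s|I+\nu E)/\sqrt2$. By the Cauchy–Schwarz inequality, $|s|I+\nu E$ is then at most twice its value on the trial profile $(1+z/\ell)_+^2$, with $\ell=\min(h,1/k)$. This gives the bound.

After multiplication by $\xi^{-1}\sinh\xi$, the numerator and denominator of (3) are entire in $S$. Moreover
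$$\xi\coth\xi-\kappa\coth\kappa=S\sum_{l\ge1}\frac{2l^2\pi^2}{(\kappa^2+l^2\pi^2)(\xi^2+l^2\pi^2)} .$$
In $\operatorname{Re}S\ge0$ the only zero is $S=0$, and the numerator shares it. Hence $\mathcal D$ is analytic near $\operatorname{Re}S\ge0$, $\kappa\ge0$. For bounded $\kappa$ and large $S$ with $|\arg S|\le3\pi/4$, expansion of (3) gives
$$\mathcal D=S^2\Big[1+\frac{2\kappa}{\sinh2\kappa}\,S^{-1/2}+O(S^{-1})\Big]. \tag{6}$$

**The primary instability.** We seek Floquet solutions $\zeta=\sum_j\zeta_je^{(s+ij\omega)t}$. The surface is unstable if one of them has $\operatorname{Re}s>0$ for some $k$. Solutions with $\operatorname{Re}s=0$ are called neutral. The threshold $\Delta H_c$ is the infimum of the unstable amplitudes.

By (4) and (5), $|L_k(s)|\ge|s|^2$ on $\operatorname{Re}s\ge0$, and $L_k(s)+P\ne0$ there for every $P>0$. The Hill determinant of (1) is thus analytic on this half-plane and $i\omega$-periodic. It equals 1 at $\Delta H=0$ and tends to 1 as $\operatorname{Re}s\to\infty$. By the argument principle, a mode can become unstable with increasing $\Delta H$ only by passing through a neutral solution.

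A neutral solution has *order $n$* if its multiplier $e^{sT_D}$ is $(-1)^n$ and it is a multiple of a real function with exactly $n$ zeros per driving period. The *primary instability has order $n$* if the surface is unstable at some amplitude $\Delta H_1$, and every neutral solution with $\Delta H\le\Delta H_1$, at any $k$, has order $n$. Orders 1 and 2 are the usual subharmonic and harmonic responses.

## 3. Theoretical Results

**Theorem 1.** *For each $\mu>1$ there is $h_0>0$, and for each $h<h_0$ there is $\nu_0>0$, with the following property. Fix a layer with $h<h_0$ and $\nu<\nu_0$. For every $n\ge1$ there are a static field $H_0<1$ and an interval of driving frequencies for which the primary instability has order $n$. All sufficiently large $n$ are obtained with the same $H_0$, at frequencies of order $1/n$.*

The low orders will follow from a selection rule that holds at any finite depth. Define
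$$\omega_r=\Omega_c\sqrt{1-H_0^2},\qquad r_k=\frac{2k}{\sinh2kh}\sqrt{\frac\nu\omega},\qquad r=r_{k_c},\qquad \Pi_m=4^{m-1}[(m-1)!]^2 .$$
Here $\omega_r$ is the frequency of the mode softened by the static field.

**Theorem 2.** *Fix $h$, $\mu$ and $n\ge1$. Let $\omega\to0$ and $\nu/\omega\to0$, with $2\omega_r/\omega$ in a compact subset of $(n-1,n)$. Then $\Delta H_c=(1+o(1))\min(\Delta_n,\Delta_L)$, where*
$$\Delta_n=\frac{\omega^2}{4\Omega_c^2}\big(\Pi_n\,n^{3/2}\,r\big)^{1/n},\qquad \Delta_L=\frac{2\nu^{1/2}}{w'(0)\,h^{1/2}\,\omega^{3/2}}. \tag{7}$$
*If $\limsup\Delta_n/\Delta_L<1$, the primary instability has order $n$ and $k\to k_c$. If $\liminf\Delta_n/\Delta_L>1$, it has order 1 and $k\sim\omega/(2\sqrt h)$.*

The ratio $\Delta_n/\Delta_L$ is of order $(\omega^{7n-1}/\nu^{n-1})^{1/(2n)}$. The selected order is therefore $n=\lceil2\omega_r/\omega\rceil$ at low frequencies with $\nu\ll\omega\ll\nu^{(n-1)/(7n-1)}$. For $n\ge2$ the upper exponent is sharp.

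### Proof of Theorem 2

It suffices to consider $\Delta H\le2\min(\Delta_n,\Delta_L)$, so that $\Delta H/\omega^2=O(r^{1/n})$. Put
$$P_k=1-w\,(H_0^2+\Delta H^2/2)\ge\max(c\omega^2,1-w).$$
For a neutral solution write $s=i\alpha\omega$ with $0\le\alpha<1$, and $x_j=2(j+\alpha)$. Equation (1) becomes
$$a(x_j)\zeta_j=q(\zeta_{j-1}+\zeta_{j+1})+q'(\zeta_{j-2}+\zeta_{j+2}), \tag{8}$$
$$a(x)=A-x^2I+2i\frac\nu\omega xE,\quad A=\frac{4\Omega_k^2P_k}{\omega^2},\quad q=\frac{AwH_0\Delta H}{P_k},\quad q'=\frac{Aw\Delta H^2}{4P_k}.$$
Normalize $\max|\zeta_j|=1$, and let the maximum occur at $j_*$, with $x_*=x_{j_*}$.

**Stiff modes are stable.** Let $N=n+1$. By (5) there is a constant $R$ such that $A\ge R$ implies $|a(x_j)|\ge A/2$ for $|j|\le N$. For large $k$ this uses $A\ge ck^3/\omega^2$. With $\theta=2\Delta H\sqrt w/P_k=o(1)$ we have $q\le\theta A/2$ and $q'\le\theta^2A/2$.

Put $d_j=\max(N+1-|j|,0)$ and $X=\max_j|\zeta_j|(4\theta)^{-d_j}$. If this maximum were attained at $|j|\le N$, Eq. (8) would give $X\le(\frac12+\frac18)X$. Thus $|\zeta_j|\le(4\theta)^{d_j}$ for all $j$, and $|x_*|\ge2$.

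Multiply (8) by $\bar\zeta_j$ and sum over $j\ge0$ or over $j<0$, whichever contains $j_*$. In the imaginary part, only couplings across the cut survive:
$$\frac{2\nu}\omega\sum|x_j|E_j|\zeta_j|^2\le q|\zeta_0\zeta_{-1}|+q'\big(|\zeta_0\zeta_{-2}|+|\zeta_1\zeta_{-1}|\big)\le CA\theta^{2N+2}.$$
The left side is at least $cr^2$. Since $\Omega_k^2w^3$ is bounded and $P_k\ge c\omega^2$, the right side is at most $C(\Delta H/\omega^2)^{2n+4}=o(r^2)$. Hence there is no neutral solution with $A\ge R$.

**Very long waves are stable.** The condition $A<R$ leaves two windows: soft modes, with $|k-k_c|=O(\omega)$, and long waves, with $k=O(\omega)$.

For long waves, $q+q'\le CAr\,k/\omega$. Then $|a(x_*)|\le2(q+q')=o(A)$, so $x_*^2I=A(1+o(1))$ and $x_*$ is bounded. Consequently
$$|\operatorname{Im}a(x_*)|/A=(1+o(1))\frac{2\nu E}{\omega|x_*|I}\ge cr .$$
The last step follows from (6) when $|x_*|\omega/\nu$ is large, and from (5) otherwise. Comparing the two bounds on $a(x_*)$ gives $k\ge c\omega$.

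**Reduction to two harmonics.** In both windows $A$ now lies in a compact subset of $(0,\infty)$, and $r_k$ is of order $r$. Write $a(x)=A-x^2+v(x)$. By (6), Cauchy's estimate and the analyticity of $\mathcal D$,
$$|v|+|v'|\le Cr(1+|x|)^{3/2}\qquad(\operatorname{Im}x\le0).$$
For real $x$ we have $v(-x)=\overline{v(x)}$. On compact subsets of $x>0$, $\operatorname{Im}v=r_kx^{3/2}+O(r^2)$.

Put $\vartheta=q+\sqrt{q'}\to0$, and pass to a subsequence on which $A$ and $\alpha$ converge. Call $j$ resonant if $A-x_j^2\to0$. The site $j_*$ is resonant, and at most one other site is. On the remaining sites $|a(x_j)|\ge c(1+x_j^2)$, so they can be eliminated by a Neumann series.

This elimination adds terms $O(\vartheta^2)$ to the equations for the resonant sites. These terms would be real for $v=0$, so their imaginary parts are $O(\vartheta^2r)$. The same bounds hold for their derivatives in $\alpha$. A single resonant site is therefore impossible, because its equation has an imaginary part of order $r$.

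There are thus two resonant sites, $x=\pm m+y$, where $m$ is a positive integer, $y\to0$ and $A\to m^2$. Reflection symmetry gives the reduced system
$$F(y)\zeta_+=U(y)\zeta_-,\qquad \overline{F(-y)}\,\zeta_-=U(y)\zeta_+,\qquad U(-y)=\overline{U(y)} .$$
Here
$$F=o(1),\quad \operatorname{Im}F=m^{3/2}r_k(1+o(1)),\quad \operatorname{Re}F'=-2m+o(1),\quad \operatorname{Im}F'=O(r).$$
The imaginary part of the solvability condition $F(y)\overline{F(-y)}=U(y)^2$ reads
$$y\,\big[4m^{5/2}r_k+o(r)\big]=0 .$$
Hence $y=0$ exactly, and the multiplier is $(-1)^m$. The solution is unique up to a factor, can be taken real, and has $|\zeta_+|=|\zeta_-|$. As a function of $\omega t$ it is $C^1$-close to a multiple of $\cos(m\omega t/2+\varphi)$. It therefore has order $m$.

Neutrality thus requires $|U(0)|=|F(0)|\ge m^{3/2}r_k(1-o(1))$. Conversely, $|U(0)|>|F(0)|$ implies instability. Indeed, on the negative imaginary $y$-axis, where $\operatorname{Re}s>0$, the same elimination gives the real condition $|F|^2=U^2$. At a small fixed $|y|$ the left side is the larger, so there is a root in between.

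The Neumann series for $U$ is a sum over paths between the two sites. The shortest path with unit steps has the denominator $\prod_{l=1}^{m-1}4l(m-l)=\Pi_m$, familiar from the widths of Mathieu tongues [14]. Thus
$$U(0)=(1+o(1))\,q^m/\Pi_m+O\big(q'\vartheta^{|m-2|}\big). \tag{9}$$

**Comparison of the tongues.** For soft modes, $q\sim4\Omega_c^2\Delta H/\omega^2=O(r^{1/n})$ and $q'=o(q^2)$. Also $A\ge(2\omega_r/\omega)^2-o(1)$, which excludes $m<n$. For $m>n$, Eq. (9) gives $U=o(r)$, which excludes these orders too. For $m=n$, neutrality requires $\Delta H\ge\Delta_n(1-o(1))$.

As $k$ moves away from $k_c$, $A$ passes through $n^2$, and $\operatorname{Re}F(0)$ vanishes at some $k$. That mode is unstable at $\Delta H=(1+c)\Delta_n$, for any fixed small $c>0$.

For long waves, $q=O(r)$ and $q'=o(r)$, so only $m=1$ is possible. Then $k\sim\omega/(2\sqrt h)$, $q\sim w'(0)k\,\Delta H$ and $r_k\sim h^{-1}\sqrt{\nu/\omega}$. The same two arguments give the threshold $\Delta_L$. ∎

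### Proof of Theorem 1

Theorem 2 requires a smaller viscosity for each higher order, so it cannot give all orders in one layer. We reach the high orders in a different regime, where the waves are strongly damped over one period.

Put $\delta=\nu/(h^2\Omega_c)$ and
$$\varpi=\omega h^2/\nu,\qquad 1-H_0^2=\delta^2\varepsilon,\qquad H_0\Delta H=\delta^2Q,\qquad k=k_c+\delta\eta .$$
We take $15/8<\varepsilon<2$, to be fixed below, and $0\le Q\le12$. The parameters $h$, $\delta$ and $\varpi$ are small, and all estimates are uniform in them.

**Modes far from $k_c$ are stable.** Let $P(t)=\Omega_k^2(1-wH^2)$. For a neutral solution, multiply (1) by $\bar\zeta$ and by $\dot{\bar\zeta}$, average in time, and take real parts. With $s_j=s+ij\omega$, Eqs. (4) and (5) give
$$\langle P|\zeta|^2\rangle=\sum|s_j|^2I_j|\zeta_j|^2,\qquad \tfrac12\langle\dot P|\zeta|^2\rangle=\nu\sum|s_j|^2E_j|\zeta_j|^2\ge\frac{c_0\nu}{h^2}\langle P|\zeta|^2\rangle .$$
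No neutral solution exists, therefore, if $\dot P<2c_0\nu h^{-2}P$ at all times.

If $1-w\ge25\delta^2$, then $1-wH^2\ge2\delta^2$ and $|\dot P|\le C\omega P$. The criterion then holds for small $\varpi$.

For the remaining modes, measure time in units of $h^2/\nu$ and set $\tau=\varpi t$. Equation (1) becomes
$$\mathcal D(\partial_t,\kappa)\zeta+p(\tau)\zeta=0,\qquad p=\delta^{-2}(\Omega_k/\Omega_c)^2(1-wH^2),\qquad\kappa=kh .$$
The function $p$ is smooth in all parameters down to $h=\delta=0$. There $w=2k/(1+k^2)$ and
$$p=\varepsilon+\eta^2/2-2Q\cos\tau .$$
These modes lie in $\eta^2/2\le26$, where $|p|\le53$ and $\kappa$ is small.

**Exact reduction to a Hill equation.** At $\kappa=0$, Eq. (3) and its partial fraction expansion give
$$\mathcal D(S,0)=\frac{S^2}{1-\tanh\sqrt S/\sqrt S}=3S+S^2\Big(1+\sum_l\frac2{S+\lambda_l}\Big). \tag{10}$$
The numbers $\sqrt{\lambda_l}$ are the positive roots of $\tan x=x$. We have $\lambda_1>20$, $\sum\lambda_l^{-1}=1/10$ and $\sum\lambda_l^{-2}=1/350$.

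For small $\kappa$ write $\mathcal D=KS+S^2(1+\hat J)$, with $K=\partial_S\mathcal D(0,\kappa)$. On the sector $|\arg(S+16)|\le3\pi/4$, the function $\hat J$ is analytic in $(S,\kappa)$ and is $O((1+|S|)^{-1/2})$. This follows from (6) for large $S$, and by continuity from (10) for bounded $S$. Inverting the Laplace transform along the boundary of the sector gives a kernel $J(u)=O(u^{-1/2}e^{-16u})$, with the same bound for its $\kappa$-derivatives. The equation of motion is
$$\ddot\zeta+\int_0^\infty J(u)\ddot\zeta(t-u)\,du+K\dot\zeta+p\zeta=0 . \tag{11}$$

At $\kappa=0$ we have $K=3$ and $J=2\sum e^{-\lambda_lu}$. Using $\lambda_l/(\lambda_l-12)<5/2$, we find
$$2\sum\frac1{\lambda_l-12}<\frac15+\frac{60}{350}<\frac38,\qquad 2\sum\frac1{(\lambda_l-12)^2}<\frac1{28} .$$
Hence, for small $\kappa$,
$$K<3.05,\qquad\int_0^\infty|J|e^{12u}du<\frac38,\qquad\int_0^\infty u|J|e^{12u}du<\frac1{28}. \tag{12}$$

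We now remove the memory, in the spirit of the special solutions of delay equations [15]. We seek periodic real coefficients such that every solution of
$$\ddot\zeta+b_1\dot\zeta+b_0\zeta=0 \tag{13}$$
solves (11). Put $Y=(12\zeta,\dot\zeta)^{\mathsf T}$, with the maximum norm, and $b=(b_0/12,b_1)$, with the sum norm. If $\sup|b|\le12$, the propagator of (13) satisfies $\|\Psi(t-u,t)\|\le e^{12u}$. The required identity is
$$b(t)=(p/12,K)-\int_0^\infty J(u)\,b(t-u)\,\Psi(t-u,t)\,du . \tag{14}$$

The right side preserves the ball $\sup|b|\le12$, because $53/12+3.05+12\cdot\frac38<12$. Changing $b$ to $\tilde b$ changes $\Psi$ by at most $ue^{12u}\sup|b-\tilde b|$. The Lipschitz constant is thus at most $\frac38+\frac{12}{28}<1$, and (14) has a unique periodic solution in the ball.

No relevant solution is lost. Given a Floquet solution of (11) with $\operatorname{Re}s\ge0$, put $f=\ddot\zeta+bY$, which is bounded for $t\le0$. Variation of constants and (14) give
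$$f(t)+\int_0^\infty J(u)\Big[f(t-u)+b(t-u)\int_{t-u}^t\Psi(t-u,t')\binom01f(t')\,dt'\Big]du=0 .$$
By (12), $\sup_{t\le0}|f|\le(\frac38+\frac{12}{28})\sup_{t\le0}|f|$, so $f=0$. Equations (11) and (13) therefore have the same neutral and growing Floquet solutions.

As a function of $\tau$, the solution $b$ is smooth in all parameters, including $\varpi$ at $\varpi=0$. To see this, differentiate the iteration of (14), whose retarded arguments are $\tau-\varpi u$. Each derivative of $b$ enters its own equation linearly, with the same contraction constant. The other terms contain derivatives of lower total order, or of equal order with fewer $\varpi$-derivatives. They carry powers of $u$, which the decay of $J$ absorbs. By induction, all derivatives of the iterates stay bounded.

**The frozen growth rate.** Set $h=\delta=\varpi=0$, and abbreviate $\mathcal D=\mathcal D(S,0)$. The two characteristic roots of (13) are zeros of $\mathcal D+p$ in $|S|\le12$. On $|S|=12$ we have $|\mathcal D+p-S^2|<36+54+53<144$. By Rouché's theorem there are no other zeros in this disc. Let $G(p)$ be the larger of their real parts.

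By (10), $\mathcal D''>0$ for real $S>-\lambda_1$. The roots are thus real for $p<p_c=-\min_{|S|\le12,\,S\in\mathbb R}\mathcal D$ and complex for $p>p_c$, and their discriminant has a simple zero at $p_c$. Since $\mathcal D\ge3S+\frac65S^2$ on $(-\lambda_1,0]$, we have $0<p_c\le15/8$.

For real roots, $G'=-1/\mathcal D'<0$. For a complex root $S$, the imaginary parts of $\mathcal D+p=0$ and $(\mathcal D+p)/S=0$ give
$$3+2G+2\sum\frac{|S|^2+2G\lambda_l}{|S+\lambda_l|^2}=0,\qquad p=|S|^2\Big(1+2\sum\frac{\lambda_l}{|S+\lambda_l|^2}\Big). \tag{15}$$
The first identity yields
$$\operatorname{Re}\mathcal D'=2\sum\lambda_l^2\big[|S+\lambda_l|^{-2}-\operatorname{Re}(S+\lambda_l)^{-2}\big]>0 ,$$
so again $G'<0$. The second gives $|S|^2<53<3\lambda_1$, and the first then excludes $G\le-3/2$. Thus $G$ is strictly decreasing, $G(0)=0$, and $G>-3/2$ throughout our range.

Let $\Lambda(A,Q)$ be the average of $G(A-2Q\cos\tau)$ over $\tau$. Clearly $\Lambda(\varepsilon,0)<0$. To estimate $\Lambda(2,12)$, use $\mathcal D\le3S+\frac65S^2$ for $S\ge0$. It shows that $G(2-24\cos\tau)$ exceeds $2.8$, $1.8$, $1$ and $0$ for $|\tau|\le\pi/6$, $\pi/3$, $5\pi/12$ and $0.47\pi$, respectively. Hence
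$$\Lambda(\varepsilon,12)>\Lambda(2,12)>\frac{2.8}6+\frac{1.8}6+\frac1{12}-0.53\cdot\frac32>0 .$$

At a zero of $\Lambda$ with $15/8<A<2$, the function $p$ must take negative values. It therefore crosses $p_c$ exactly twice per period, transversally. There $\Lambda$ is smooth and $\partial_A\Lambda<0$. By Sard's theorem we can fix $\varepsilon$ so that $\partial_Q\Lambda\ne0$ at every zero on the line $A=\varepsilon$. The first such zero $Q_*\in(0,12)$ has $\partial_Q\Lambda>0$.

**Localization of the onset.** Let $\mathcal N$ be a small fixed rectangle around $(\eta,Q)=(0,Q_*)$. By monotonicity in $A$ and compactness, there is $c>0$ such that $\Lambda(\varepsilon+\eta^2/2,Q)\le-c$ outside $\mathcal N$ for $Q\le Q_*+c$.

These points are stable for small $h,\delta,\varpi$. Indeed, each frozen matrix admits a norm in which it, and all nearby matrices, generate growth at a rate at most $G+c/4$. Divide the period into a fixed number of short arcs and use one such norm on each. The changes of norm cost a bounded factor, so the multipliers are $O(e^{-c/\varpi})$.

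**The multipliers near onset.** The substitution $\zeta=Z\exp(-\frac12\int b_1dt)$ turns (13) into
$$\varpi^2Z_{\tau\tau}+VZ=0,\qquad V=b_0-\tfrac14b_1^2-\tfrac12\varpi\,\partial_\tau b_1 .$$
On $\mathcal N$, the function $V$ has exactly two zeros per period, both simple.

We use the following turning point theorem [16, Ch. 11, §7]. On a compact interval where a smooth $V$ has one simple zero, there are solutions of Ai type and Bi type. They and their derivatives have expansions in Airy functions to any order in $\varpi$, with errors controlled uniformly relative to the Airy envelopes. The coefficients are given by quadratures and so depend smoothly on parameters. The dependence of $V$ on $\varpi$ is treated as one more parameter.

Match the expansions from the two turning points at one point where $V>0$ and one where $V<0$. The trace of the monodromy matrix is then a sum of four products of Wronskians. One product pairs the two Ai solutions across $V>0$ with the two Bi solutions across $V<0$. The other three are exponentially smaller. Inserting the asymptotic series of the Airy functions gives the trace
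$$2e^{\Xi_0/\varpi}\big[(1+\varpi c_1)\cos(\Theta_0/\varpi)+\varpi c_2\sin(\Theta_0/\varpi)+O(\varpi^2)\big],$$
$$\Xi_0=\oint\sqrt{(-V)_+}\,d\tau,\qquad\Theta_0=\oint\sqrt{V_+}\,d\tau ,$$
where $c_1$ and $c_2$ are smooth. The leading term is classical; see [17].

Absorb $c_1$, $c_2$, the factor 2 and the damping into the exponent and the phase. The multipliers of (13) then satisfy
$$M_1+M_2=e^{\Phi/\varpi}\big[\cos(\Theta/\varpi)+O(\varpi^2)\big],\qquad M_1M_2=\exp\Big(-\frac1\varpi\oint b_1d\tau\Big). \tag{16}$$
Here $\Phi$ and $\Theta>0$ are smooth in $(\eta,Q,h,\delta,\varpi)$. At $h=\delta=\varpi=0$,
$$\Phi=\Xi_0-\tfrac12\oint b_1d\tau=2\pi\Lambda(\varepsilon+\eta^2/2,Q).$$

At the centre of $\mathcal N$ this vanishes, so $\oint b_1d\tau=2\Xi_0>0$ there. The product $M_1M_2$ is thus exponentially small on $\mathcal N$. A mode is neutral exactly when $|M_1+M_2|=1+M_1M_2$, and unstable when the left side is larger.

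If $\Theta/\varpi$ is close to $n\pi$, the dominant Floquet solution is of Ai type where it enters the interval $V>0$. Its phase there advances from $-\pi/4$ to approximately $n\pi-\pi/4$. It leaves as a solution of Bi type and has no zeros where $V<0$. It has $n$ zeros per period, and its multiplier has the sign $(-1)^n$.

**Selection of the order.** On $\mathcal N$ we have $\Phi_{\eta\eta}\le-c$ and $\Phi_Q\ge c$. The implicit function theorem gives a point $(\eta_0,Q_0)$ near $(0,Q_*)$, depending smoothly on $(h,\delta,\varpi)$, at which $\Phi=\Phi_\eta=0$. Then
$$\Phi\le-c(\eta-\eta_0)^2-c(Q_0-Q)_++C(Q-Q_0)_+ . \tag{17}$$

The value $\Theta_*$ of $\Theta$ at this point is continuous in $\varpi$ and lies between positive constants. Hence there is $n_0$, independent of the small parameters $h$ and $\delta$, such that for every $n\ge n_0$
$$|\Theta_*/\varpi-n\pi|<\varpi$$
on an interval of values $\varpi$ of order $1/n$. Take $\varpi$ in this interval, and put $Q_1=Q_0+C_*\varpi^3$ with a large constant $C_*$. At $(\eta_0,Q_1)$, Eq. (16) gives
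$$|M_1+M_2|\ge(1+cC_*\varpi^2)(1-C\varpi^2)>1+M_1M_2 .$$
The surface is therefore unstable at $Q_1$.

Every neutral solution with $Q\le Q_1$ lies in $\mathcal N$, and by (16) it has $\Phi\ge-C\varpi^3$. By (17), $(\eta-\eta_0)^2+|Q-Q_0|=O(\varpi^3)$. Its phase is thus $\Theta/\varpi=n\pi+O(\varpi^{1/2})$, and its order is $n$.

This proves the assertion for all $n\ge n_0$, with the single static field $H_0^2=1-\delta^2\varepsilon$, whenever $h<h_0$ and $\delta<\delta_0$.

Finally fix $h<h_0$. For each of the finitely many $n<n_0$, choose $H_0$ so that $2\omega_r=(n-\frac12)\nu^{1/2}$, and take $\omega$ in a small relative interval around $\nu^{1/2}$. Then $\Delta_n/\Delta_L\to0$ as $\nu\to0$, and Theorem 2 selects order $n$. A common $\nu_0$, small enough that also $\delta<\delta_0$, completes the proof. ∎

### Relation to the measurements

The narrow channel of [2] is not an unbounded layer, so only a rough comparison is possible. For EMG 909 at $H_0=0.97$, the published fluid data and the deep-layer value of $\Omega_c$ give $\omega_r/2\pi\approx4.2$ Hz. The rule $n=\lceil2\omega_r/\omega\rceil$ puts the first two changes of order near 8.5 Hz and 4.2 Hz. The measured changes are at 7.0 Hz and 3.6 Hz.

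A solution of order 3 has least period $2T_D$, although in the limit of Theorem 2 its dominant frequency is $3f_D/2$. The doubled period reported below 3.6 Hz therefore need not be a nonlinear effect. A dominant spectral line at $3f_D/2$ would identify it as the third tongue.

## 4. Summary and Conclusion

We have shown that the magnetic selection of resonance tongues has no highest order. In a single thin, weakly viscous layer, each tongue is the primary instability for a suitable static field and driving frequency.

At weak damping the selection comes from the frequency $\omega_r$, below which the soft modes cannot resonate. The competing long waves have a damping ratio of the same order, but couple only weakly to the field. Equation (7) gives both thresholds.

The constants $h_0$ and $\nu_0$ have not been evaluated, and the nonlinear fate of the selected waves remains open.
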